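# A Faithful Entanglement Quantifier of Non-Markovianity for Every Quantum Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement revivals are a standard signature of non-Markovianity, but it has remained open whether an entanglement measure can reveal every violation of CP-divisibility. We show that the generalized robustness of entanglement does so for every finite-dimensional process, invertible or not, even when the distant party holds a single qubit. Its largest relative revival equals half the diamond distance to divisibility. The resulting quantifier is faithful, computable by a semidefinite program, and continuous with a dimension-free constant. For invertible processes, every non-Markovian step even turns some separable state into a distillable one. Our proof shows that ancilla-assisted discrimination of three states characterizes divisibility. Two states do not suffice: we construct a qutrit process that is not divisible, although it contracts the trace norm with every ancilla and never increases negativity.

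## Introduction

Memory effects shape the way an open quantum system loses information [1]. A process is called Markovian when it is CP-divisible [2], and departures from this condition are usually detected through revivals of distinguishability [3] or of entanglement [2]. Debarba and Fanchini [4] quantified them by the revivals of the generalized robustness of entanglement of the Choi state. They wrote their quantifier as the mean value of an observable and proved its continuity with constant $d^2$, where $d$ is the system dimension.

That quantifier misses some non-Markovian processes. Once the evolution is entanglement breaking, no measure of system–ancilla entanglement can see what happens next [5]. Kołodyński, Rana, and Streltsov [6] overcame this by placing a second ancilla beside the system. They showed that negativity then detects all invertible non-Markovian processes and all those of a qubit. They left open whether an entanglement measure can detect every process.

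A related question concerns the trace norm. Its contraction in the presence of an ancilla is equivalent to CP-divisibility for invertible [7], image non-increasing [8], and qubit [9] processes. The general case was posed by Chruściński, Rivas, and Størmer [8] and again in Ref. [10]. Rivas [11] gave a counterexample without an ancilla and left the case with an ancilla open. Criteria that do hold for every process use guessing probabilities of ensembles of up to $d^2$ states [12–14], or correlation measures built from guessing probabilities [15]. Related ancilla-assisted channel orders, based on estimation, are compared in Ref. [16].

Here we settle both questions. The generalized robustness detects every non-Markovian process with one distant qubit, as in Ref. [6]. Ensembles of three states suffice in every dimension. Negativity and the trace norm, in contrast, already fail for a qutrit.

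## Entanglement-based measure

A process is a family of channels (completely positive, trace-preserving maps) $\Phi_t$ on a $d$-dimensional system $S$, with $\Phi_0=\mathrm{id}$. A step $t_1<t_2$ is *divisible* if $\Phi_{t_2}=V\circ\Phi_{t_1}$ for some channel $V$. The process is Markovian if all its steps are divisible. The distance to divisibility is

$$
\delta(t_1,t_2)=\tfrac12\min_{V\ \mathrm{channel}}\|\Phi_{t_2}-V\circ\Phi_{t_1}\|_\diamond\in[0,1].\tag{1}
$$

We probe the process with a state $\rho$ of $S$, a nearby ancilla $A$, and a distant ancilla $B$. Only $S$ evolves, and we write $\rho(t)=\Phi_t(\rho)$, omitting identity maps throughout. Entanglement always refers to the cut $SA:B$.

An ensemble $\omega$ is a list of operators $\omega_j\ge0$ with $\sum_j\mathrm{Tr}\,\omega_j=1$. Its guessing probability is [17]

$$
P_g(\omega)=\max_{\mathrm{POVM}\ M}\sum_j\mathrm{Tr}(M_j\omega_j)=\min\{\mathrm{Tr}\,\sigma:\ \sigma\ge\omega_j\ \ \forall j\}.\tag{2}
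$$

For two states, $P_g=(1+\|\omega_1-\omega_2\|_1)/2$.

## Witnessed entanglement approach

Call $W$ *block positive* if $\langle b|W|b\rangle\ge0$, as an operator on $SA$, for every vector $b$ of $B$. The generalized robustness has the witness form [18]

$$
R_G(\rho)=\max_{W\in\mathcal W}\,[-\mathrm{Tr}(W\rho)],\qquad \mathcal W=\{W\ \text{block positive},\ W\le I\}.\tag{3}
$$

The set $\mathcal W$ is compact and convex. For $\rho\ge0$ put $r(\rho)=\max_{W\in\mathcal W}\mathrm{Tr}[(I-W)\rho]$, so that $r=1+R_G$ on states. This function is homogeneous, subadditive, and monotone in the operator order. It cannot increase under channels on $SA$, because their adjoints preserve $\mathcal W$.

All proofs below also hold for the smaller set $\{W:W^{T_B}\ge0,\ W\le I\}$, which makes Eq. (3) an ordinary semidefinite program.

The next lemma extends the two-Bell-state encoding of Ref. [6]. For $j=1,\dots,n$, let $\beta_j$ project onto $n^{-1/2}\sum_{k=1}^n e^{2\pi ijk/n}|kk\rangle$. One half of this state belongs to $A$ and the other is $B$.

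**Lemma 1.** *If $\omega$ is an ensemble of $n$ states of $S$ and the rest of $A$, then*

$$
1+R_G\Big(\sum_j\omega_j\otimes\beta_j\Big)=nP_g(\omega).\tag{4}
$$

*Proof.* If $\sigma\ge\omega_j$ for all $j$, the state is bounded above by the separable operator $\sigma\otimes\sum_j\beta_j=\sigma\otimes\sum_k|kk\rangle\langle kk|$. Hence $r\le n\,\mathrm{Tr}\,\sigma$. Conversely, for a POVM $M$ let $W=\sum_jM_j\otimes(I-n\beta_j)$. Then $W\le I$, and $W^{T_B}\ge0$ because $n\beta_j^{T_B}$ is a Hermitian unitary. This witness gives $r\ge n\sum_j\mathrm{Tr}(M_j\omega_j)$. Now use Eq. (2). ∎

## Quantification of non-Markovianity

**Definition (Non-Markovianity).** *For $t_1<t_2$, let*

$$
\mathcal N(t_1,t_2)=\sup_\rho\frac{R_G(\rho(t_2))-R_G(\rho(t_1))}{1+R_G(\rho)},\tag{5}
$$

*where the supremum runs over all finite-dimensional ancillas and all initial states.*

The numerator is the mean value in $\rho$ of the observable $\Phi_{t_1}^\dagger(W_1)-\Phi_{t_2}^\dagger(W_2)$, where $W_i$ is an optimal witness at $t_i$. The quantifier $\mathcal N_0$ of Ref. [4] is the positive part of this numerator when $A$ is absent and $\rho$ is maximally entangled. Since then $1+R_G(\rho)=d$, we have $\mathcal N_0\le d\,\mathcal N$.

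Reference [4] lists five requirements for a measure:

1. faithfulness;
2. computability;
3. an operational meaning;
4. unitary invariance;
5. continuity.

Our main result establishes the first, with the smallest possible distant system.

**Theorem 1.** *For any process and any $t_1<t_2$, the following are equivalent.*

- *(i) The step is divisible.*
- *(ii) $R_G(\rho(t_2))\le R_G(\rho(t_1))$ for every initial state with $\dim A=18d^2$ and $\dim B=2$.*
- *(iii) $P_g(\Phi_{t_2}(\omega))\le P_g(\Phi_{t_1}(\omega))$ for every ensemble of three states of $S$ and an ancilla of dimension $3d^2$.*

The ancilla $A$ cannot be dropped [5], and Theorem 4 shows that three states cannot be replaced by two. With a larger distant system, the size of the revival is determined exactly.

**Theorem 2.** *For any process,*

$$
\mathcal N(t_1,t_2)=\delta(t_1,t_2),\tag{6}
$$

*and the supremum is attained with $\dim A=d^3$ and $\dim B=d^2$. For two processes $\Phi_t$ and $\Lambda_t$,*

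$$
|\mathcal N_\Phi-\mathcal N_\Lambda|\le\tfrac12\big(\|\Phi_{t_1}-\Lambda_{t_1}\|_\diamond+\|\Phi_{t_2}-\Lambda_{t_2}\|_\diamond\big).\tag{7}
$$

*The same bound holds for $\mathcal N_0$ with constant $d/2$, in place of the $d^2$ of Ref. [4].*

The lower bound in Eq. (6) combines Lemma 1 with Jenčová's randomization criterion [14]. The formula supplies the remaining properties. It identifies $\mathcal N$ with the least error of any memoryless simulation of the step. It is a semidefinite program in matrices of size $d^2$, and it is unitarily invariant.

For invertible processes the choice of entanglement measure hardly matters.

**Theorem 3.** *Some initial state is separable at $t_1$ and distillable at $t_2$ if and only if no completely positive map $V$, trace preserving or not, satisfies $\Phi_{t_2}=V\circ\Phi_{t_1}$. It suffices to take $\dim A=2d$ and $\dim B=2$.*

If $\Phi_{t_1}$ is invertible, the only candidate for $V$ is $\Phi_{t_2}\circ\Phi_{t_1}^{-1}$, which preserves the trace. Every nondivisible step then creates entanglement from a separable state. The result of Ref. [6] for invertible processes therefore extends to every measure that vanishes on separable states and is positive on distillable ones. This includes entanglement of formation, distillable entanglement, and the relative entropy of entanglement.

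The proofs are given in the Appendices.

## Erasure of two nonorthogonal qutrit states

We now exhibit memory that the robustness detects and the trace norm does not. Let $\psi_c$ project onto $c|0\rangle+\sqrt{1-c^2}\,|1\rangle$, and define the qutrit channels

$$
\Gamma_{p,c}(Z)=p\big[Z_{00}|0\rangle\langle0|+(Z_{11}+Z_{22})\psi_c\big]+(1-p)\,\mathrm{Tr}(Z)\,|2\rangle\langle2|.\tag{8}
$$

They prepare one of two pure states with overlap $c$ and erase it with probability $1-p$. Consider the continuous process

$$
\Phi_t=\begin{cases}(1-t)\,\mathrm{id}+t\,\Gamma_{1,0},&0\le t\le1,\\[2pt] \Gamma_{1,c},\quad c=\tfrac45(t-1),&1\le t\le2,\\[2pt] \Gamma_{p,c},\quad c=\tfrac{6-t}{5},\ \ p=\tfrac{9}{25(1-c^2)},&2\le t\le3.\end{cases}\tag{9}
$$

A reparametrization of time makes it smooth. In the last stage the two states move apart while the erasure probability grows. The staged construction follows Rivas [11], whose last stage runs the opposite way, from partly erased states to pure ones.

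Arbitrary ancillas are controlled by the following lemma.

**Lemma 2.** *For any square matrices $X,Y$ of equal size, the function*

$$
f(z)=\big\|\,|0\rangle\langle0|\otimes X+\psi_{\sqrt z}\otimes Y\big\|_1
$$

*is concave on $[0,1]$.*

As a probe we take $\rho=\sum_{j=1}^3\omega_j\otimes\beta_j$, with

$$
\omega_1=\tfrac27|0\rangle\langle0|,\qquad\omega_2=\tfrac27|1\rangle\langle1|,\qquad\omega_3=\tfrac34(\omega_1+\omega_2).\tag{10}
$$

**Theorem 4.** *The process (9) has the following properties.*

*(a) For every ancilla and every operator $Z$ on system and ancilla, $\|\Phi_t(Z)\|_1$ is non-increasing on $[0,3]$. In particular, neither a two-state guessing probability nor the negativity of any probe ever increases.*

*(b) For $2\le t\le3$, the robustness of the probe (10) is*

$$
R_G(\rho(t))=\frac27+\frac{81}{70\,(11-t)},\tag{11}
$$

*which increases strictly. No step within $[2,3]$ is divisible, even by a positive trace-preserving map.*

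*(c) The process $\Phi_t^{\otimes n}$ also satisfies (a), while its non-Markovianity $\mathcal N(2,3)$ tends to the maximal value $1$ as $n\to\infty$.*

Trace-norm contraction with ancillas therefore does not imply CP-divisibility. By Ref. [9], three is the smallest dimension in which this can happen. The quantifier $\mathcal N_0$ also vanishes on this process, since the first stage is Markovian and the later channels are entanglement breaking.

## Conclusion

Revivals of the generalized robustness characterize the non-Markovianity of every finite-dimensional process, and their largest relative size is the distance to divisibility. Detection needs only one distant qubit or, in a discrimination experiment, three hypotheses. Negativity and two-state discrimination can miss a nearly maximal violation.

As in Ref. [6], the probe depends on the process. We do not claim that the dimensions of the nearby ancilla are optimal, and we have not determined how large a revival a single distant qubit guarantees.

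## Appendix A – Proof of Theorem 1

In Appendices A–C we write $\Phi=\Phi_{t_1}$ and $\Psi=\Phi_{t_2}$. We restrict the output space of $\Phi$ to the support of $\Phi(I)$. This changes neither $R_G$ nor $P_g$, and any channel on that support extends to $S$. Then $\Phi^\dagger$ is *faithful*: with any ancilla, $N\ge0$ and $\Phi^\dagger(N)=0$ imply $N=0$, because $\mathrm{Tr}[N(\Phi(I)\otimes I)]=0$.

Monotonicity shows that (i) implies (ii) and (iii). For the converses, let $C$ be an ancilla of dimension $3d^2$ and consider the following lifting property.

> **(L)** For each three-outcome POVM $M$ on $SC$ there is a POVM $N$ with $\Phi^\dagger(N_j)=\Psi^\dagger(M_j)$ for $j=1,2,3$.

**Step 1: (iii) implies (L).** This is the standard separation argument [14,19]. Adding the same multiple of $I$ to each $\omega_j$ shifts both sides of (iii) equally. So (iii) extends to all Hermitian triples, with $P_g$ defined by the maximum in Eq. (2). Its two sides are the support functions of the compact convex sets $\{(\Psi^\dagger(M_j))_j\}$ and $\{(\Phi^\dagger(N_j))_j\}$. Hence the first set lies in the second.

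**Step 2: (ii) implies (L).** Take $A=C\otimes\mathbb C^3\otimes A_2$, where $A_2$ is a qubit. Let $F$ swap $A_2$ and $B$, and let $\sigma_j$ be the Pauli matrices on $A_2$. For $\epsilon>0$, the operator

$$
K=\sum_{j=1}^3|1\rangle\langle j|\otimes\sigma_j+\epsilon\,(|2\rangle\langle2|+|3\rangle\langle3|)\otimes I
$$

on $\mathbb C^3\otimes A_2$ is block triangular and invertible. Given the POVM $M$, put

$$
Q'=\sum_jM_j\otimes|j\rangle\langle j|,\qquad W'=K(Q'\otimes F)K^\dagger .
$$

Since $F^{T_B}\ge0$, we have $W'^{\,T_B}\ge0$. At $\epsilon=0$,

$$
W'=\sum_jM_j\otimes|1\rangle\langle1|\otimes\sigma_jF\sigma_j\le I.
$$

Thus $W'/\kappa\in\mathcal W$ for some $\kappa\ge1$ that tends to $1$ as $\epsilon\to0$.

By (ii), every state $\rho$ satisfies

$$
\min_{W\in\mathcal W}\mathrm{Tr}\,\rho\big[\Phi^\dagger(W)-\Psi^\dagger(W'/\kappa)\big]\le-R_G(\Phi(\rho))+R_G(\Psi(\rho))\le0 .
$$

The minimax theorem gives a single $W\in\mathcal W$ with $\Phi^\dagger(W)\le\Psi^\dagger(W'/\kappa)$. The operator $\widehat W=\kappa K^{-1}W(K^{-1})^\dagger$ is block positive and obeys

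$$
\Phi^\dagger(\widehat W)\le\Psi^\dagger(Q')\otimes F.\tag{12}
$$

We claim that $\widehat W=Q\otimes F$ with $Q\ge0$. Let $b,b^\perp$ be any orthonormal basis of a qubit. The operator $\langle b^\perp b|\widehat W|b^\perp b\rangle_{A_2B}$ is positive, while $\langle b^\perp b|F|b^\perp b\rangle=0$. By Eq. (12) and faithfulness, the former vanishes. The positive operator $\langle b|\widehat W|b\rangle_B$ therefore has the form $Q_b\otimes|b\rangle\langle b|_{A_2}$, and

$$
\mathrm{Tr}_B\widehat W=Q_b\otimes|b\rangle\langle b|+Q_{b^\perp}\otimes|b^\perp\rangle\langle b^\perp| .
$$

The left side is independent of $b$ and commutes with every $|b\rangle\langle b|_{A_2}$. It must equal $Q\otimes I$ for some $Q$, so $Q_b=Q\ge0$ for all $b$. Since $\langle b|F|b\rangle_B=|b\rangle\langle b|$, polarization proves the claim.

As $F$ has eigenvalues of both signs, Eq. (12) now forces $\Phi^\dagger(Q)=\Psi^\dagger(Q')$. The operators $N_j=\langle j|Q|j\rangle\ge0$ thus satisfy $\Phi^\dagger(N_j)=\Psi^\dagger(M_j)$.

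It remains to normalize them. Let $|s\rangle$ be the singlet of $A_2B$. The three vectors $\sigma_j|s\rangle$ are orthonormal and fixed by $F$, and $K^\dagger|1,s\rangle=\sum_j|j\rangle\otimes\sigma_j|s\rangle$. Hence

$$
\sum_jN_j=\langle1,s|K\widehat WK^\dagger|1,s\rangle=\kappa\,\langle1,s|W|1,s\rangle\le\kappa I .
$$

Let $\epsilon\to0$ along a subsequence on which the $N_j$ converge. In the limit, $I-\sum_jN_j$ is positive and is annihilated by $\Phi^\dagger$. It vanishes by faithfulness, which proves (L).

**Step 3: (L) implies (i).** Write $C=RR'\otimes\mathbb C^3$ with $\dim R=\dim R'=d$. Let $|\Omega\rangle=\sum_k|kk\rangle_{SR}$ and $H=|\Omega\rangle\langle\Omega|\otimes I_{R'}$.

Choose an orthonormal basis $\{\chi_a\}$ of maximally entangled vectors of $RR'$. The blocks $H_{ab}=\langle\chi_a|H|\chi_b\rangle$ are operators on $S$, with $H_{aa}=I/d$. Let $T=\sum_a\zeta_a|\chi_a\rangle\langle\chi_a|$, where the $\zeta_a$ are distinct phases. Define a Hermitian $x$ by $x_{aa}=0$ and $x_{ab}=H_{ab}/(1-\zeta_a\bar\zeta_b)$ for $a\ne b$. Then

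$$
H=I/d+x-TxT^\dagger .\tag{13}
$$

Set $(T_1,T_2,T_3)=(I,I,T)$ and $(h_1,h_2,h_3)=(0,0,1/d)$. Fix $\eta>0$ and choose $L>\|x\|+\|x\|^2/\eta$. View operators on $SC$ as $3\times3$ block matrices over $\mathbb C^3$. Let $M_j$ be supported on the positions $j$ and $j+1$ (mod 3), where it equals

$$
M_j=\begin{pmatrix}(L+\eta+h_j)I+x&-LT_j\\-LT_j^\dagger&LI-x\end{pmatrix}.\tag{14}
$$

Using $L^2(L-x)^{-1}=L+x+x^2(L-x)^{-1}$, the Schur complement of the lower block is

$$
\big[h_jI+x-T_jxT_j^\dagger\big]+\big[\eta I-T_j\,x^2(L-x)^{-1}T_j^\dagger\big].
$$

The first bracket is $0$ or $H$, and the second is positive by the choice of $L$. Thus $M_j\ge0$.

The operator $x$ cancels in $G=\sum_jM_j$. So $G$ acts only on $C$, and evaluating the sum at $x=0$ shows that $G\ge\eta I$. Apply (L) to the POVM $G^{-1/2}M_jG^{-1/2}$ and conjugate back. This gives $N_j\ge0$ with

$$
\sum_jN_j=G,\qquad\Phi^\dagger(N_j)=\Psi^\dagger(M_j).
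$$

By faithfulness, the diagonal block of $N_j$ at position $j+2$ vanishes. By positivity, so do that row and column. Each off-diagonal block of $G$ therefore comes from exactly one $N_j$. This is where three outcomes are needed. Matching the blocks of $\sum_jN_j=G$ gives

$$
N_j=\begin{pmatrix}(L+\eta+h_j)I+y_j&-LT_j\\-LT_j^\dagger&LI-y_{j+1}\end{pmatrix}
$$

for Hermitian $y_1,y_2,y_3$ with $\Phi^\dagger(y_j)=\Psi^\dagger(x)$.

Multiply $N_j$ by the row $(I,T_j)$ on the left and by its adjoint on the right. This yields

$$
(\eta+h_j)I+y_j-T_jy_{j+1}T_j^\dagger\ge0 .
$$

Summing over $j$, we obtain

$$
H_\eta:=(3\eta+1/d)I+y_1-Ty_1T^\dagger\ge0 .
$$

Since $T$ is a unitary on $RR'$, we have $\mathrm{Tr}_{RR'}H_\eta=(3\eta d^2+d)I$. Equation (13) gives $\Phi^\dagger(H_\eta)=\Psi^\dagger(H)+3\eta I$.

The $H_\eta$ are bounded as $\eta\to0$, so they have a limit point $H_0\ge0$. Define a completely positive map $V^\dagger$ by its Choi matrix,

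$$
V^\dagger(|\Omega\rangle\langle\Omega|)=\tfrac1d\,\mathrm{Tr}_{R'}H_0 .
$$

It is unital because $\mathrm{Tr}_{RR'}H_0=dI$. The identity $\Phi^\dagger(H_0)=\Psi^\dagger(H)$ shows that $\Phi^\dagger\circ V^\dagger$ and $\Psi^\dagger$ have the same Choi matrix. Hence $\Psi=V\circ\Phi$ with $V$ a channel. ∎

## Appendix B – Proof of Theorem 2

We use two known results.

1. Watrous [20]: for channels $\Psi$ and $\Lambda$, $\frac12\|\Psi-\Lambda\|_\diamond$ is the least $\lambda\ge0$ such that $\Lambda+\lambda\Xi-\Psi$ is completely positive for some channel $\Xi$.
2. Jenčová [14, Theorem 1]: $\delta\le\lambda$ if and only if $P_g(\Psi(\omega))\le P_g(\Phi(\omega))+\lambda P_g(\omega)$ for all ensembles of $d^2$ states on $S\otimes\mathbb C^d$.

The first result and the properties of $r$ give

$$
r(\Psi(\rho))\le r(\Lambda(\rho))+\lambda\,r(\Xi(\rho))\le r(\Lambda(\rho))+\lambda\,r(\rho),
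$$

that is,

$$
R_G(\Psi(\rho))-R_G(\Lambda(\rho))\le\tfrac12\|\Psi-\Lambda\|_\diamond\,[1+R_G(\rho)].\tag{15}
$$

Take $\Lambda=V\circ\Phi$ with $V$ optimal in Eq. (1). Since $R_G(\Lambda(\rho))\le R_G(\Phi(\rho))$, we get $\mathcal N\le\delta$.

By the second result and compactness, some ensemble of $d^2$ states on $S\otimes\mathbb C^d$ has

$$
P_g(\Psi(\omega))-P_g(\Phi(\omega))=\delta\,P_g(\omega).
$$

When $\delta=0$, any ensemble of identical states will do. Apply Lemma 1 with $n=d^2$ at times $0$, $t_1$, and $t_2$. The probe $\sum_j\omega_j\otimes\beta_j$ then attains the value $\delta$ in Eq. (5).

Equation (7) follows from Eq. (6), the triangle inequality, and the contraction of the diamond norm under composition with $V$. The bound for $\mathcal N_0$ follows by applying Eq. (15) in both directions at each time, with $1+R_G(\rho)=d$. ∎

## Appendix C – Proof of Theorem 3

A completely positive map on $S$ preserves separability, which proves one direction.

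For the other, suppose that $\Psi$ lies outside the convex cone $\{V\circ\Phi:V\text{ completely positive}\}$. This cone is closed: since $\Phi(I)$ is invertible on the output space, a bound on $\mathrm{Tr}\,V(\Phi(I))$ bounds $V$. Every real linear functional on Hermiticity-preserving maps has the form $\Xi\mapsto\langle\Omega|\Xi(D)|\Omega\rangle$, with $D$ Hermitian on $SR$. Separation therefore gives a $D$ with

$$
\langle\Omega|\Psi(D)|\Omega\rangle<0\le\langle\Omega|V(\Phi(D))|\Omega\rangle
$$

for all completely positive $V$. Maps with a single Kraus operator show that $\Phi(D)\ge0$.

Write $D=D_+-D_-$ with $D_\pm\ge0$, rescaled so that $\mathrm{Tr}(D_++D_-)=1$. Let $A=RA_2$, and let $P_-$ and $P_+$ be the singlet and triplet projectors of $A_2B$. Take

$$
\rho=D_-\otimes P_-+D_+\otimes P_+/3 .
$$

At time $t_1$,

$$
\Phi(\rho)=\Phi(D_-)\otimes(P_-+P_+/3)+\Phi(D)\otimes P_+/3 .
$$

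This state is separable. Indeed, $P_+/3$ is the uniform average of $|bb\rangle\langle bb|$, and $P_-+P_+/3$ is twice the uniform average of $|b^\perp b\rangle\langle b^\perp b|$.

At time $t_2$, project $SR$ onto $\Omega$. The two remaining qubits are left in a state proportional to $w_-P_-+w_+P_+/3$, where $w_\pm=\langle\Omega|\Psi(D_\pm)|\Omega\rangle$ and $w_->w_+\ge0$. Its singlet fraction exceeds $1/2$, so it is distillable [21]. ∎

## Appendix D – Proofs of Lemma 2 and Theorem 4

**Proof of Lemma 2.** Let $0<z<1$, $c=\sqrt z$, and $s=\sqrt{1-z}$. Besides $|0\rangle,|1\rangle$, use the orthonormal basis

$$
|e_0\rangle=c|0\rangle+s|1\rangle,\qquad|e_1\rangle=s|0\rangle-c|1\rangle .
$$

For an operator $U$ on qubit and ancilla, put $U_{ij}=\langle e_i|U|j\rangle$. Then

$$
\langle0|U|0\rangle=cU_{00}+sU_{10},\qquad\langle e_0|U|e_0\rangle=cU_{00}+sU_{01}.
$$

The block $U_{11}$ does not appear. Parrott's theorem [22] states that $U_{11}$ can be chosen to make $U$ a contraction exactly when the first block row and the first block column are contractions.

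Put $u=cU_{00}$, $v=sU_{10}$, and $w=sU_{01}$. Duality of the trace and operator norms gives

$$
f(z)=\max\ \mathrm{Re}\,\mathrm{Tr}\big[(u+v)X+(u+w)Y\big],
$$

subject to

$$
\frac{u^\dagger u}{z}+\frac{v^\dagger v}{1-z}\le I,\qquad\frac{uu^\dagger}{z}+\frac{ww^\dagger}{1-z}\le I .
$$

For each vector $\xi$, the function $(u,z)\mapsto\|u\xi\|^2/z$ is jointly convex, and likewise for the other three terms. The constraints thus define a convex set of quadruples $(u,v,w,z)$. The objective is linear, so its maximum is concave in $z$. Continuity covers the endpoints. ∎

**Proof of Theorem 4(a).** The channel $\Gamma_{1,0}$ is idempotent. For $t_1<t_2\le1$ we therefore have

$$
\Phi_{t_2}=[\mu\,\mathrm{id}+(1-\mu)\Gamma_{1,0}]\circ\Phi_{t_1},\qquad\mu=\frac{1-t_2}{1-t_1},
$$

and the trace norm contracts in the first stage.

For the later stages, apply Lemma 2 to the ancilla operators $X=Z_{00}$ and $Y=Z_{11}+Z_{22}$. Since $f(1)=\|X+Y\|_1$,

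$$
\|\Gamma_{p,c}(Z)\|_1=p\,f(c^2)+(1-p)f(1).
$$

The triangle inequality gives $f(z)\le f(0)$, so the concave function $f$ is non-increasing. This settles $1\le t\le2$. For $2\le t\le3$ the norm equals

$$
f(1)+\frac9{25}\,\frac{f(c^2)-f(1)}{1-c^2}.
$$

By concavity the quotient is non-decreasing in $c^2$, and $c$ decreases with time.

Finally, the negativity of a probe is $(\|\Phi_t(\rho^{T_B})\|_1-1)/2$, so it cannot increase.

**Proof of (b).** The guessing probability is additive over the erased and unerased blocks. We omit the common factor $2/7$. The erased block contributes $\frac32(1-p)$.

In the unerased block, write the two pure states as $(\cos\theta,\pm\sin\theta)$, with $c=\cos2\theta$. The third member of the ensemble is $\frac32\,\mathrm{diag}(\cos^2\theta,\sin^2\theta)$. By reflection symmetry we may take $\sigma=\mathrm{diag}(u,v)$ in Eq. (2). The constraints are

$$
u\ge\tfrac32\cos^2\theta,\qquad v\ge\tfrac32\sin^2\theta,\qquad v\ge\frac{u\sin^2\theta}{u-\cos^2\theta}.
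$$

The function $u+u\sin^2\theta/(u-\cos^2\theta)$ has derivative

$$
1-\frac{\sin^2\theta\cos^2\theta}{(u-\cos^2\theta)^2}.
$$

Since $c\ge3/5$ means $\tan\theta\le1/2$, this derivative is nonnegative on the allowed range. The minimum is thus at $u=\frac32\cos^2\theta$ and $v=3\sin^2\theta$, where $u+v=\frac32+\frac34(1-c)$. Altogether,

$$
P_g(\Phi_t(\omega))=\tfrac37+\tfrac3{14}\,p(1-c),\qquad p(1-c)=\frac{9}{5(11-t)} .
$$

Lemma 1 gives Eq. (11). The ensemble lives on $S$ alone, so no positive trace-preserving map can raise its guessing probability.

**Proof of (c).** To obtain (a) for $\Phi_t^{\otimes n}$, advance one factor at a time, treating the others as part of the ancilla.

For the limit, write $\omega_y=\frac12\sum_{x=0,1}g(x,y)|x\rangle\langle x|$ with $g\ge0$. Let $v_t=P_g(\Phi_t(\omega))$, so that $v_2<v_3$. Send $n$ independent uniformly random basis states $x_k\in\{0,1\}$ through the process, and measure the outputs to obtain $y_1,\dots,y_n$. For $\lambda>0$ define the score

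$$
\Pi=\prod_{k=1}^n[1+\lambda g(x_k,y_k)].
$$

At $t=2$, choose $\sigma\ge\Phi_2(\omega_y)$ for all $y$, with $\mathrm{Tr}\,\sigma=v_2$. With $\bar\omega=\frac12(|0\rangle\langle0|+|1\rangle\langle1|)$, we have

$$
0\le\Phi_2(\bar\omega+\lambda\omega_y)\le\Phi_2(\bar\omega)+\lambda\sigma .
$$

Taking tensor products shows that every joint measurement has $\mathbb E\,\Pi\le(1+\lambda v_2)^n$.

At $t=3$, apply the optimal single-copy measurement to each output. Then $n^{-1}\ln\Pi$ converges in probability to

$$
m=\mathbb E\ln(1+\lambda g)=\lambda v_3+O(\lambda^2).
$$

Fix $\lambda$ small enough that some $\tau$ satisfies $\ln(1+\lambda v_2)<\tau<m$. Under $\Phi_3^{\otimes n}$, the event $\Pi\ge e^{n\tau}$ has probability tending to $1$. Under $V\circ\Phi_2^{\otimes n}$, followed by the same measurement, Markov's inequality bounds its probability by $[(1+\lambda v_2)e^{-\tau}]^n$. This tends to $0$ uniformly in $V$.

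Hence $\delta(2,3)\to1$, and Theorem 2 completes the proof. ∎
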